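# A short proof of exponential propagation for fractional cooperative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulon and Yangari proved that solutions of cooperative reaction–diffusion systems with fractional diffusion spread to a distance comparable to $e^{\lambda t/(d+2\alpha)}$. Here $\lambda$ is the principal eigenvalue of the linearized reaction and $\alpha$ is the smallest fractional index. We give a short, complete proof by comparison with three explicit functions. It uses no Fourier analysis, no special functions and no heat kernel estimates. The same proof gives matching pointwise bounds on the solution and does not need the KPP condition.

## 1. Results

Let $d,m\ge1$ and $\alpha_1,\dots,\alpha_m\in(0,1]$, numbered so that $\alpha:=\min_i\alpha_i=\alpha_m$. Assume $\alpha<1$ and put

$$L_i=(-\Delta)^{\alpha_i},\qquad p=d+2\alpha,\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad w(x)=\langle x\rangle^{-p}.$$

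Inequalities between vectors are componentwise, and $\mathbf 1=(1,\dots,1)$. The letters $c,C$ denote positive constants independent of $t$ and $x$. We study

$$\partial_tu_i+L_iu_i=f_i(u)\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=u_0. \tag{1}$$

**Standing assumptions.** The map $F=(f_i)_{i=1}^m$ is $C^1$ and globally Lipschitz on $\mathbb R^m$, with $F(0)=0$ and $\partial_jf_i>0$ for $j\ne i$. The principal eigenvalue $\lambda$ of $DF(0)$ is positive.

These are the cooperativity assumption and hypotheses (H1) and (H5) of [CY]. By the Perron–Frobenius theorem there is a vector $\phi$ with $DF(0)\phi=\lambda\phi$ and $\min_i\phi_i=1$.

**Theorem A** (Coulon–Yangari [CY, Theorem 1.1]). *Suppose there are $\Lambda>1$, $c_1,c_2>0$ and $\delta_1,\delta_2\ge 2/p$ such that, for all $i$ and all $s\in\mathbb R^m_+$:*

- (H2) $f_i(s)\le0$ *if* $|s|\ge\Lambda$;
- (H3) $Df_i(0)s-f_i(s)\ge c_1s_i^{1+\delta_1}$ *if* $|s|\le\Lambda$;
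- (H4) $Df_i(0)s-f_i(s)\le c_2|s|^{1+\delta_2}$ *if* $|s|\le\Lambda$.

*Let each $u_{0i}$ be continuous, nonnegative, not identically zero, and $O(|x|^{-d-2\alpha_i})$ at infinity. Then there is $\tau>0$ such that, for every $i$:*

(a) *for every $\mu_i>0$ there is $c>0$ such that $u_i(t,x)<\mu_i$ for $t\ge\tau$ and $|x|>ce^{\lambda t/p}$;*

(b) *there are $\varepsilon_i,C>0$ such that $u_i(t,x)>\varepsilon_i$ for $t\ge\tau$ and $|x|<Ce^{\lambda t/p}$.*

We prove the following stronger statement. Theorem A is deduced from it in Section 4.

**Theorem B.** *Suppose that*

1. *$F(r\phi)=\lambda r\phi+O(r^{1+\delta})$ as $r\downarrow0$, for some $\delta>0$;*
2. *$u_0$ is continuous, $0\le u_0\le Cw\mathbf 1$, and $u_{0m}\not\equiv0$;*
3. *the solution $u$ of (1) is bounded on $[0,\infty)\times\mathbb R^d$.*

*Then there are $c_*,C_*>0$ such that*

$$c_*\,w(e^{-\lambda t/p}x)\ \le\ u_i(t,x)\ \le\ C_*\,w(e^{-\lambda t/p}x)\qquad(t\ge1,\ x\in\mathbb R^d,\ 1\le i\le m). \tag{2}$$

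### Previous work

For the scalar fractional KPP equation, Cabré and Roquejoffre [CR] found the exponent $f'(0)/(d+2\alpha)$. Cabré, Coulon and Roquejoffre [CCR] located the level sets up to constant factors for logistic reactions, using expanding algebraic barriers. Méléard and Mirrahimi [MM] studied the corresponding singular limit. Hu [Hu] recently obtained the constant-factor result for the logistic equation on lattices. For systems, Yangari [Y] treated slowly decaying data.

The only proof of Theorem A that I know is that of [CY]. It follows the scheme of [CCR], and most of its length goes into finite-time tail estimates for the coupled system.

### What is new

The table compares the two proofs. Numbering refers to the arXiv version of [CY].

| Task | In [CY] | Here |
|---|---|---|
| Upper tail at a finite time | §3.1: Fourier transform of a matrix semigroup, a commutator estimate, contour rotation, and Bessel and Whittaker functions for $d>1$ | Not needed: the upper barrier starts above $u_0$ |
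| Lower tail at a finite time | §3.2: stable heat kernel bounds and convolution estimates, with separate cases $\alpha_i=1$ and $\alpha_i<1$ | One explicit subsolution for the whole system |
| Large times | §4: two barriers whose scales solve nonlinear ODEs | The fixed scale $e^{\lambda t/p}$, and one computation for both barriers |

Theorem B also removes (H3), even in the weak KPP form $F(s)\le DF(0)s$, and it removes the restriction $\delta\ge2/p$.

Several ingredients have scalar antecedents. The rescaling by $e^{\lambda t/p}$ and the direct comparison with $u_0$ are in [CCR]. A time-dependent amplitude that absorbs the diffusion appears in [MM]. Barriers built from solutions of ODEs, including truncated solutions that blow up, are used in [HR, A]. Subsolutions of the form "bump plus growing tail" are used by Stan and Vázquez [SV, §3]; see also [BCL]. Lemma 2 is a known type of estimate [BV, CCR, CY]. No result of these papers is used below.

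## 2. Two lemmas

We use two textbook facts about $L_i$.

First, if $\alpha_i<1$ and $g$ is smooth and bounded with bounded derivatives, then

$$L_ig(x)=\kappa_i\int_{\mathbb R^d}\frac{2g(x)-g(x+h)-g(x-h)}{|h|^{d+2\alpha_i}}\,dh,\qquad \kappa_i>0. \tag{3}$$

Second, $-L_i$ generates a semigroup $P^i_t$ of convolutions with probability measures. This semigroup is strongly continuous on $L^2$ and on the space $X$ of bounded uniformly continuous functions. The domain of its generator in $X$ contains every $g$ as above.

Since $F$ is globally Lipschitz, Picard iteration gives a unique $u\in C([0,\infty);X^m)$ satisfying Duhamel's formula

$$u_i(t)=P^i_tu_{0i}+\int_0^tP^i_{t-s}f_i(u(s))\,ds.$$

As $u_0\in L^2$ and $F(0)=0$, the iteration also converges in $L^2$. Thus $u$ is the solution considered in [CY].

A *barrier* is a smooth function $v:[0,T]\times\mathbb R^d\to\mathbb R^m$ that is bounded together with each of its derivatives. It satisfies Duhamel's formula with source $\partial_tv_i+L_iv_i$. Write

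$$\mathcal N_iv=\partial_tv_i+L_iv_i-f_i(v),\qquad \ell=\max_{i,j}\sup|\partial_jf_i|.$$

**Lemma 1** (comparison). *Let $v$ be a barrier, $t_0\ge0$, and $U(t)=u(t_0+t)$.*

(i) *Suppose $v(0)\ge U(0)$ and, for each $i$, at each point either $\mathcal N_iv\ge0$ or $v_i\ge U_i+1$. Then $v\ge U$.*

(ii) *Suppose $v(0)\le U(0)$ and $\mathcal N_iv\le0$ for each $i$. Then $v\le U$.*

*Proof.* (i) The difference $z=U-v$ satisfies Duhamel's formula with source $g_i=f_i(U)-f_i(v)-\mathcal N_iv$, which is bounded on $[0,T]\times\mathbb R^d$. Put

$$k=\ell+\max_i\sup|g_i|,\qquad n(t)=\max_j\sup_x z_j^+(t,x).$$

We claim that $g_i+kz_i\le(k+m\ell)\,n(t)$. Where $z_i\le-1$, the left side is nonpositive. Elsewhere it is at most $f_i(U)-f_i(v)+kz_i$. By the mean value theorem and cooperativity, this is a combination of the $z_j$ with nonnegative coefficients whose sum is at most $k+m\ell$. The claim follows.

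Duhamel's formula for $e^{kt}z$ now gives

$$e^{kt}z_i(t)=P^i_tz_i(0)+\int_0^te^{ks}P^i_{t-s}(g_i+kz_i)(s)\,ds\le(k+m\ell)\int_0^te^{ks}n(s)\,ds .$$

The same bound therefore holds for $e^{kt}n(t)$, and Gronwall's lemma gives $n\equiv0$.

For (ii), repeat the argument with $z=v-U$. ∎

A *profile* is a smooth function $W$ on $\mathbb R^d$ with $W\ge cw$ and $|\partial^\beta W|\le C_\beta\langle x\rangle^{-p-|\beta|}$ for every multi-index $\beta$. In particular, $W$ is comparable to $w$, and $w$ itself is a profile.

**Lemma 2.** *For every profile $W$ there is $D>0$ such that $|L_iW|\le DW$ for all $i$.*

*Proof.* This is clear if $\alpha_i=1$. Otherwise we use (3).

For $|h|\le1$, Taylor's formula bounds the absolute value of the numerator by $C|h|^2w(x)$. This region contributes at most $Cw(x)$.

For $|h|>1$ we have $|h|^{-d-2\alpha_i}\le Cw(h)$, because $\alpha_i\ge\alpha$. Since $w$ is integrable, this region contributes at most $C(w+w*w)(x)$. One of $|h|$ and $|x-h|$ is at least $|x|/2$, so

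$$w(h)\,w(x-h)\le2^pw(x)\,\big(w(h)+w(x-h)\big).$$

Integrating in $h$ gives $w*w\le Cw$. ∎

## 3. Proof of Theorem B

### Step 1. Every component acquires the tail $w$

We show that

$$u(1,\cdot)\ge cw\mathbf 1. \tag{4}$$

Choose $\eta\in C_c^\infty(\mathbb R^d)$ with $\eta\not\equiv0$ and $0\le\eta\le\min(u_{0m},\frac12)$. For $y$ in its support we have $|x-y|\le C\langle x\rangle$. So by (3) there is $\varepsilon\in(0,\frac12]$ such that

$$L_m\eta(x)=-2\kappa_m\int\frac{\eta(y)}{|x-y|^p}\,dy<-\varepsilon w(x)\qquad\text{whenever }\eta(x)=0.$$

The closed set $\{L_m\eta+\varepsilon w\ge0\}$ is therefore a compact subset of $\{\eta>0\}$. Hence, for some $A>0$,

$$L_m\eta+\varepsilon w\le A\eta\quad\text{on }\mathbb R^d.$$

Let $b\in(0,1]$ be a lower bound on $[0,1]^m$ for all the $\partial_jf_i$ with $j\ne i$. On this cube,

$$f_i(s)\ge-\ell s_i+b\sum_{j\ne i}s_j.$$

Let $D_0$ be the constant of Lemma 2 for $w$, and put $k=\ell+A+D_0$. For $0\le t\le1$ define

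$$v_m=e^{-kt}(\eta+\varepsilon tw),\qquad v_i=\tfrac12e^{-kt}b\varepsilon t^2w\quad(i<m).$$

Then $v$ takes values in $[0,1]^m$, $v(0)\le u_0$, and

$$\begin{aligned}
e^{kt}\mathcal N_mv&\le A\eta+D_0\varepsilon tw-(k-\ell)(\eta+\varepsilon tw)\le0,\\
e^{kt}\mathcal N_iv&\le b\varepsilon tw-\tfrac12(k-\ell-D_0)\,b\varepsilon t^2w-b(\eta+\varepsilon tw)\le0\qquad(i<m).
\end{aligned}$$

Lemma 1(ii) gives $u(1)\ge v(1)$, which proves (4).

### Step 2. Two expanding barriers

The barriers are modelled on solutions of the ODEs $V'=\lambda V(1\pm KV^\delta)$, which bracket the reaction along the ray through $\phi$. On the spatial scale $e^{\lambda t/p}$, diffusion causes a relative error that is integrable in time. A bounded amplitude absorbs this error.

Let $M=\max_i\sup_{t,x}u_i$ and $H=2(M+1)$. By assumption 1 and the continuity of $F$, there is $K>0$ such that

$$\left|\frac{f_i(r\phi)}{r\phi_i}-\lambda\right|\le\lambda Kr^\delta\qquad(0<r\le H,\ 1\le i\le m). \tag{5}$$

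Let $B$ be the ball $\{y:|y|^{p\delta}<K+H^{-\delta}\}$, and define

$$W_-(y)=\big(\langle y\rangle^{p\delta}+K\big)^{-1/\delta}\ \ \text{on }\mathbb R^d,\qquad W_+(y)=\big(|y|^{p\delta}-K\big)^{-1/\delta}\ \ \text{outside }B.$$

Both are at most $H$ on these sets. Extend $W_+$ smoothly into $B$ so that $W_+\ge H$ there. This is possible because the formula exceeds $H$ just inside $\partial B$, where a cutoff can join it to the constant $H$.

By the chain rule, $W_-$ and $W_+$ are profiles, and

$$-\frac{y\cdot\nabla W_-}{pW_-}\le1-KW_-^\delta\ \ \text{on }\mathbb R^d,\qquad -\frac{y\cdot\nabla W_+}{pW_+}=1+KW_+^\delta\ \ \text{outside }B. \tag{6}$$

Here we used $y\cdot\nabla\langle y\rangle^{p\delta}\le p\delta\langle y\rangle^{p\delta}$ and $y\cdot\nabla|y|^{p\delta}=p\delta|y|^{p\delta}$.

Let $D$ be a constant from Lemma 2 that works for both profiles. Put

$$\gamma=\frac{2\alpha\lambda}{p},\qquad a(t)=\exp\Big(-\frac D\gamma e^{-\gamma t}\Big),\qquad y=e^{-\lambda t/p}x.$$

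Thus $a$ increases to $1$ and $a'/a=De^{-\gamma t}$. For a constant $0<\sigma\le a(0)$ and for $t\ge0$, set

$$v^+(t,x)=a(t)\,W_+(y)\,\phi,\qquad v^-(t,x)=\frac{\sigma}{a(t)}\,W_-(y)\,\phi.$$

These are barriers on every bounded time interval, and both amplitudes are at most $1$. We estimate the three terms of $\mathcal N_iv^\pm/v_i^\pm$:

$$\begin{aligned}
\frac{\partial_tv_i^\pm}{v_i^\pm}&=\pm De^{-\gamma t}-\lambda\,\frac{y\cdot\nabla W_\pm}{pW_\pm},\\[2pt]
\left|\frac{L_iv_i^\pm}{v_i^\pm}\right|&=e^{-2\alpha_i\lambda t/p}\,\frac{|(L_iW_\pm)(y)|}{W_\pm(y)}\le De^{-\gamma t},\\[2pt]
\left|\frac{f_i(v^\pm)}{v_i^\pm}-\lambda\right|&\le\lambda KW_\pm(y)^\delta\qquad\text{wherever }W_\pm(y)\le H .
\end{aligned}$$

The second line uses scaling and Lemma 2, and the third uses (5). Combining the three lines with (6) gives

$$\mathcal N_iv^-\le0\ \ \text{everywhere},\qquad \mathcal N_iv^+\ge0\ \ \text{wherever }y\notin B. \tag{7}$$

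### Step 3. Comparison

*Lower bound.* By (4) and $W_-\le Cw$, we have $v^-(0)\le u(1)$ when $\sigma$ is small enough. Fix such a $\sigma$. By (7) and Lemma 1(ii),

$$u(t+1,x)\ge v^-(t,x)\ge\sigma W_-(e^{-\lambda t/p}x)\,\phi\qquad(t\ge0).$$

*Upper bound.* We have $W_+(y)\ge\min(H,|y|^{-p})$ and $u_{0i}(x)\le\min(M,C|x|^{-p})$. So we can fix $t_*$ large enough that $a(t_*)\ge\frac12$ and

$$v_i^+(t_*,x)\ge\tfrac12\min\big(H,\ e^{\lambda t_*}|x|^{-p}\big)\ge u_{0i}(x).$$

If $t\ge t_*$ and $y\in B$, then $v^+_i(t,x)\ge H/2=M+1$. Together with (7), this shows that Lemma 1(i) applies to $v^+(t_*+\cdot)$ and $u$. Hence

$$u(t,x)\le v^+(t+t_*,x)\le W_+(e^{-\lambda(t+t_*)/p}x)\,\phi\qquad(t\ge0).$$

Finally, $W_\pm$ are comparable to $w$, and $w(\theta\,\cdot)$ is comparable to $w$ for each fixed $\theta>0$. The two bounds therefore give (2). ∎

## 4. Proof of Theorem A

We check the three assumptions of Theorem B.

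1. For small $r>0$, (H3) and (H4) give $0\le\lambda r\phi_i-f_i(r\phi)\le c_2|r\phi|^{1+\delta_2}$. So assumption 1 holds with $\delta=\delta_2$.
2. Assumption 2 holds because $u_0$ is continuous and $\alpha_i\ge\alpha$.
3. For large $r$ we have $u_0\le r\mathbf 1$ and, by (H2), $F(r\mathbf 1)\le0$. Lemma 1 with the constant barriers $0$ and $r\mathbf 1$ gives $0\le u\le r\mathbf 1$.

Thus (2) holds. Take $\tau=1$.

If $|x|>ce^{\lambda t/p}$, then $u_i\le C_*c^{-p}$, which is less than $\mu_i$ when $c$ is large. This proves (a).

If $|x|<e^{\lambda t/p}$, then $u_i>2^{-p/2}c_*$. This proves (b). ∎

**Remark on (H2).** As printed in the arXiv version of [CY], (H2) conflicts with strict cooperativity when $m\ge2$. Indeed, $f_i(\Lambda e_j)>f_i(0)=0$ for $j\ne i$, where $e_j$ is the $j$th coordinate vector. The role of (H2) in [CY] is to provide a constant supersolution.

The proof above does not exploit this conflict, and uses (H2) only to bound $u$. Theorem A therefore remains true when (H2) is replaced by any condition that keeps $u$ bounded. One such condition is that $F(S)\le0$ for some constant vector $S\ge u_0$.

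This version applies to systems of every size $m\ge2$. For example, for $\delta\ge2/p$ take

$$f_i(s)=\sum_{j\ne i}s_j-\frac{m\,s_i|s_i|^\delta}{1+|s_i|^\delta}.$$

This reaction satisfies the standing assumptions with $\lambda=m-1$, as well as (H3) and (H4). Moreover, $F(r\mathbf 1)\le0$ whenever $r\ge (m-1)^{1/\delta}$.
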